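\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\Ggo}{\mathfrak{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Homogeneous generalized Ricci flows and convexity}
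\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fusi, Lafuente and Stanfield: on a simply-connected Lie group with positive semi-definite Killing form, the blow-downs of a non-flat left-invariant generalized Ricci flow subconverge to expanding solitons. Up to inner automorphisms the flow is the gradient flow of a log-convex function, which forces its blow-downs to be geodesics. An intermediate value argument for the growth rate of the volume form then shows that they are solitons. The proof uses no bracket flow, no geometric invariant theory, no {\L}ojasiewicz inequality and no compactness theorem for Riemannian manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{generalized Ricci flow} deforms a Riemannian metric $g$ together with a closed $3$-form $H$ according to
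\begin{equation}\label{eqn_GRF}
\frac{\partial}{\partial t}g=-2\Ric_g+\frac12H^2,\qquad \frac{\partial}{\partial t}H=\Delta_gH=-\dd\dd_g^*H,
\end{equation}
where $H^2(X,X)=|\iota_XH|^2$. It is the counterpart of the Ricci flow for generalized metrics on exact Courant algebroids, see \cite{GRFbook}. Left-invariant solutions on solvable Lie groups are immortal \cite{FLS24}, which raises the question of their behaviour at large times. For $H=0$, convergence to solitons was proved by Lauret \cite{Lau11} on nilpotent groups and by B\"ohm and Lafuente \cite{BL19} on solvable groups of real type. Nilpotent groups with harmonic initial torsion were treated in \cite{FLS24}.

The purpose of this article is to give a simpler proof of the following theorem of Fusi, Lafuente and Stanfield. It is \cite[Theorem A]{FLS26}, together with the properties of the limit obtained in \cite[Theorem 4.12]{FLS26}.

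\begin{maintheorem}\label{main}
Let $(g_t,H_t)_{t\in(0,\infty)}$ be a non-flat, left-invariant solution of \eqref{eqn_GRF} on a simply-connected Lie group $\G$ whose Killing form is positive semi-definite. Every sequence $t_k\to\infty$ has a subsequence along which
\[
\left((\G,\tfrac1{t_k}[H_{t_k}]),(\tfrac1{t_k}g_{t_k},\tfrac1{t_k}H_{t_k})\right)\longrightarrow\big((\G_\infty,[H_\infty]),(g_\infty,H_\infty)\big)
\]
in the generalized Cheeger--Gromov sense, where $(g_\infty,H_\infty)$ is a left-invariant generalized Ricci soliton on a simply-connected Lie group $\G_\infty$. This soliton is non-flat, expanding and semi-algebraic, and $\dd^*_{g_\infty}H_\infty=\iota_{U_\infty}H_\infty$, where $U_\infty$ is the mean curvature vector of $(\G_\infty,g_\infty)$.
\end{maintheorem}

As in \cite{FLS26}, \emph{non-flat} means that the generalized Ricci curvature is not zero. All we use from this hypothesis is that $\G$ is non-abelian or $H_t\neq0$.

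The proof in \cite{FLS26} starts from a formula for the generalized Ricci curvature in terms of the Ricci curvature of a Lie algebra of twice the dimension. The space of Dorfman brackets is then enlarged so that this curvature becomes a moment map, and the flow is replaced by a gauged, normalized bracket flow. The {\L}ojasiewicz inequality is used to build a second monotone quantity, which controls the torsion. Finally, compactness theorems turn convergence of brackets into Cheeger--Gromov convergence. As reported in \cite[\S1]{FLS26}, Gindi has independently studied blow-downs in the nilpotent case by means of a monotone functional.

Our argument works with the pair $(g_t,H_t)$ itself and follows two scalar functions of time. The first is a function $f>0$ which, on unimodular groups, is minus the generalized scalar curvature. Up to inner automorphisms, \eqref{eqn_GRF} is the negative gradient flow of $f$, and $f$ is a sum of exponentials along each geodesic in the space of left-invariant generalized metrics. Hence $1/f$ is concave in time. On a blow-down it is linear, and so every blow-down is a geodesic.

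Such a geodesic need not be a soliton (Remark \ref{rmk_example}). To exclude the other geodesics we use the growth rate $u=t\frac{\dd}{\dd t}\log\operatorname{vol}$ of the volume form. On a blow-down $u'\le0$, and equality occurs only at solitons, where $u$ lies in a finite set. Thus, along the original solution, $u$ cannot increase through any other level infinitely often. Therefore $u$ converges, it is constant on every blow-down, and every blow-down is a soliton. This observation replaces the {\L}ojasiewicz inequality. Cheeger--Gromov convergence is then read off in explicit global coordinates.

Several ingredients have earlier sources. The use of $\ggo\oplus\ggo^*$, and the gradient structure and concavity of the generalized scalar curvature in the unimodular case, are in \cite[\S3 and \S6.2]{FLS26}; compare \cite{Heb98} for $H=0$. The slope of $1/f$ is a constant multiple of the energy used in \cite{FLS26}, and $u$ is a relative of the second monotone quantity there. Removing the mean curvature vector by a gauge follows \cite{BL18}. Log-convexity of sums of exponentials is used as in Kempf and Ness \cite{KN79}; see \cite{HS24} for gradient flows of convex functions on Hadamard manifolds. The finiteness argument is that of Kirwan and Ness \cite{Kir84,Nes84}, and the level-crossing argument is an elementary case of a known principle for Lyapunov functions, cf.~\cite[Proposition 6.4]{Ben99}. None of these results is assumed: what we need from them is proved below.

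Section \ref{sec_prelim} fixes definitions and the gauge, Section \ref{sec_convex} proves the concavity of $1/f$, and Section \ref{sec_conv} contains the proof of Theorem \ref{main}.

\medskip
\noindent\textbf{Conventions and notation.} The Lie algebra $\ggo$ of $\G$ has dimension $n$, bracket $\mu=[\cdot,\cdot]$ and Killing form $\kappa$. Left-invariant tensors are identified with tensors on $\ggo$, and symmetric bilinear forms with endomorphisms by means of $g$. Norms and inner products of tensors are full contractions; for instance, $|H|^2=\sum_{i,j,l}H_{ijl}^2$ and $|\mu|^2=\sum_{i,j,l}(\mu_{ij}^l)^2$ in a $g$-orthonormal basis $\{e_i\}$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Generalized metrics, convergence and solitons}\label{sec_defs}
We need only two facts from generalized geometry, for which we refer to \cite[\S2.3]{GRFbook}. For a $2$-form $b$, put $e^b(X+\xi):=X+\xi+\iota_Xb$. First, the generalized metrics on $T\oplus T^*$, that is, the involutions $\mc G$ for which $q(\mc G\cdot,\cdot)$ is an inner product, where $q(X+\xi,Y+\eta):=\xi(Y)+\eta(X)$, are exactly the maps
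\[
\mc G(g,b):=e^b\begin{pmatrix}0&g^{-1}\\ g&0\end{pmatrix}e^{-b}.
\]
Second, a pair $(g,H)$ stands for the metric $\mc G(g,0)$ on the $H$-twisted Courant algebroid $(T\oplus T^*)_H$, and $e^b$ is an isometry from $((T\oplus T^*)_{H+\dd b},\mc G(g,0))$ to $((T\oplus T^*)_H,\mc G(g,b))$.

We shall prove convergence in a global form. We find diffeomorphisms $F_k\colon\G_\infty\to\G$ with $F_k(e)=e$, and $2$-forms $b_k$ on $\G_\infty$, such that
\begin{equation}\label{eqn_CG}
F_k^*\big(\tfrac1{t_k}g_{t_k}\big)\to g_\infty,\qquad F_k^*\big(\tfrac1{t_k}H_{t_k}\big)=H_\infty+\dd b_k,\qquad b_k\to0,
\end{equation}
smoothly on compact sets. Then $F_k$ and $e^{b_k}$ identify the rescaled Courant algebroids with $(T\oplus T^*)_{H_\infty}$, and the rescaled generalized metrics converge to $\mc G(g_\infty,0)$. In particular, \eqref{eqn_CG} gives generalized Cheeger--Gromov convergence \cite[Chapter 5]{GRFbook}, for which maps defined on an exhaustion would suffice.

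Suppose that a pair $(g,H)$ and a complete vector field $X$ with flow $\varphi_s$ satisfy
\begin{equation}\label{eqn_soliton}
\Ric_g-\tfrac14H^2=-\tfrac12g+\tfrac12\mc L_Xg,\qquad \Delta_gH=H-\mc L_XH.
\end{equation}
The right-hand sides in \eqref{eqn_GRF} do not change when $g$ and $H$ are multiplied by the same positive constant, so $t\,\varphi_{-\log t}^*(g,H)$ solves \eqref{eqn_GRF}. Thus $(g,H)$ is an \emph{expanding generalized Ricci soliton}. A left-invariant soliton is \emph{semi-algebraic} if the $\varphi_s$ can be taken to be automorphisms of the group.

\subsection{Left-invariant solutions}\label{sec_gauge}
Let $(g,H)$ be left-invariant. The \emph{mean curvature vector} $U\in\ggo$ is given by $g(U,\cdot)=\tr\ad_{(\cdot)}$. Define symmetric bilinear forms $M$, $A$ and a $2$-form $\beta$ on $\ggo$ by
\begin{gather*}
M(X,X):=-\tfrac12\sum_i|[X,e_i]|^2+\tfrac14\sum_{i,j}g([e_i,e_j],X)^2,\qquad A:=M-\tfrac12\kappa-\tfrac14H^2,\\
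g(\beta,\alpha):=\tfrac13\,g(H,\dd\alpha)\quad\text{for all }\alpha\in\Lambda^2\ggo^*.
\end{gather*}
Regarding $U$ as a left-invariant vector field, we have
\begin{equation}\label{eqn_curv}
\Ric_g-\tfrac14H^2=A+\tfrac12\mc L_Ug,\qquad \dd_g^*H=\beta+\iota_UH.
\end{equation}
The first identity is the classical formula \cite[7.38]{Bes87}. The second follows by integration by parts, since a left-invariant vector field $Y$ has $\operatorname{div}Y=-g(U,Y)$.

As $\dd\iota_UH=\mc L_UH$, the flow \eqref{eqn_GRF} reads $\partial_t(g,H)=(-2A,-\dd\beta)-\mc L_U(g,H)$. The time-dependent left-invariant vector field $U_t$ generates right translations, and these act on left-invariant tensors as inner automorphisms do. Hence, after pulling back by a family of inner automorphisms, a left-invariant solution of \eqref{eqn_GRF} becomes a solution of
\begin{equation}\label{eqn_MF}
\frac{\dd}{\dd t}g=-2A,\qquad\frac{\dd}{\dd t}H=-\dd\beta.
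\end{equation}
The right-hand sides depend smoothly on $(\mu,g,H)$, and are again unchanged when $g$ and $H$ are scaled by the same constant.

\section{Log-convexity of the generalized scalar curvature}\label{sec_convex}

In this section and in \S\ref{sec_rigid} we assume that $\kappa\ge0$, and that $(g_t,H_t)_{t\in I}$ solves \eqref{eqn_MF} on an open interval $I\subset(0,\infty)$ containing $1$, with $\dd H_1=0$ and $(\mu,H_1)\ne(0,0)$. Setting $b_t:=-\int_1^t\beta$, we have $H_t=H_1+\dd b_t$, and we regard the solution as the curve $(g_t,b_t)$ in the Riemannian manifold
\[
\mc M:=\Sym^2_+(\ggo^*)\times\Lambda^2\ggo^*,\qquad\|(h,\alpha)\|^2_{(g,b)}:=\tfrac12\big(|h|_g^2+|\alpha|_g^2\big).
\]
Writing $H=H_1+\dd b$, we define
\[
f\colon\mc M\to\R,\qquad f(g,b):=\tfrac14|\mu|_g^2+\tfrac12\tr_g\kappa+\tfrac1{12}|H|_g^2.
\]
Thus $-f-|U|^2$ is the generalized scalar curvature $\operatorname{scal}(g)-\frac1{12}|H|^2$. All three summands are non-negative, and $f>0$ because $(\mu,H_1)\neq(0,0)$. Since $-\tr_gA=f+\frac16|H|^2$,
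\begin{equation}\label{eqn_trace}
f\le-\tr_gA\le3f.
\end{equation}
In the direction $(h,\alpha)$, the derivatives of $|\mu|^2$, $\tr_g\kappa$ and $|H|^2$ are $4g(M,h)$, $-g(\kappa,h)$ and $-3g(H^2,h)+6g(\beta,\alpha)$, respectively. Therefore
\begin{equation}\label{eqn_grad}
\dd f(h,\alpha)=g(A,h)+\tfrac12g(\beta,\alpha),\qquad\text{that is,}\qquad\nabla f=(2A,\beta),
\end{equation}
and $(g_t,b_t)$ is an integral curve of $-\nabla f$.

\begin{prop}\label{prop_convex}
The function $\log f$ is convex along the geodesics of $\mc M$. Moreover, for every symmetric endomorphism $S$ of $(\ggo,g)$, the curve $s\mapsto(g(e^{sS}\cdot,\cdot),b)$ is a geodesic.
\end{prop}

\begin{proof}
Let $\mc P$ be the space of inner products $Q$ on $\Ggo:=\ggo\oplus\ggo^*$, with the symmetric metric $\frac14|\dot Q|_Q^2$. Its geodesics are the curves $Q(e^{sZ}\cdot,\cdot)$ with $Z$ symmetric for $Q$. The map $Q\mapsto qQ^{-1}q$ is an isometry of $\mc P$, so its fixed point set is totally geodesic. Now $Q$ is fixed exactly when $q^{-1}Q$ is an involution, so by \S\ref{sec_defs} the fixed points are the inner products $Q_{g,b}:=q(\mc G(g,b)\cdot,\cdot)$. As quadratic forms,
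\[
Q_{g,b}(X+\xi)=|X|_g^2+|\xi-\iota_Xb|_g^2.
\]
If $\{e_i\}$ is $g$-orthonormal with dual basis $\{e^i\}$, then the vectors $\hat e_i:=e_i+\iota_{e_i}b$ and $e^i$ form a $Q_{g,b}$-orthonormal basis. In it, the derivative of $Q_{g,b}$ in the direction $(h,\alpha)$ has matrix $\left(\begin{smallmatrix}h&-\alpha\\ \alpha&-h\end{smallmatrix}\right)$, of squared norm $2|h|^2+2|\alpha|^2$. So $(g,b)\mapsto Q_{g,b}$ is a totally geodesic isometric embedding $\mc M\to\mc P$. Taking $Z=\operatorname{diag}(S,-S)$ in this basis gives the second claim.

Extend $\kappa$ to $\Ggo$ by letting it vanish on $\ggo^*$, and define $T\in\Lambda^3\Ggo^*$ by
\[
T(X_1+\xi_1,X_2+\xi_2,X_3+\xi_3):=H_1(X_1,X_2,X_3)+\xi_1([X_2,X_3])+\xi_2([X_3,X_1])+\xi_3([X_1,X_2]).
\]
Then $T(\hat e_i,\hat e_j,\hat e_l)=(H_1+\dd b)_{ijl}$ and $T(\hat e_i,\hat e_j,e^l)=\mu_{ij}^l$, while $T$ vanishes if two of its arguments lie in $\ggo^*$. Hence
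\[
f(g,b)=\tfrac1{12}|T|^2_Q+\tfrac12\tr_Q\kappa,\qquad Q=Q_{g,b},
\]
where $T$ and $\kappa$ do not depend on $(g,b)$. Let $\{v_i\}$ be a $Q$-orthonormal basis of $\Ggo$ with $Zv_i=z_iv_i$. Along the geodesic $Q(e^{sZ}\cdot,\cdot)$, the right-hand side equals
\[
\tfrac1{12}\sum_{i,j,l}T(v_i,v_j,v_l)^2\,e^{-s(z_i+z_j+z_l)}+\tfrac12\sum_i\kappa(v_i,v_i)\,e^{-sz_i}.
\]
All coefficients are non-negative, so $(\partial_sf)^2\le f\,\partial_s^2f$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{cor}\label{cor_concave}
Along the solution, with $\phi:=\log f$, we have
\begin{equation}\label{eqn_concave}
(1/f)'=\|\nabla\phi\|^2\ge\tfrac2n,\qquad(1/f)''=-2f\,\Hess\phi\,(\nabla\phi,\nabla\phi)\le0.
\end{equation}
In particular, if $I=(0,\infty)$, then $tf(t)$ converges to a constant $c\in(0,\frac n2]$ as $t\to\infty$.
\end{cor}

\begin{proof}
The velocity of the solution is $-\nabla f=-f\nabla\phi$, which gives both equalities. By \eqref{eqn_grad} and \eqref{eqn_trace}, $\|\nabla f\|^2\ge2|A|^2\ge\frac2n(\tr_gA)^2\ge\frac2nf^2$. The other inequality is Proposition \ref{prop_convex}. Thus $(1/f)'$ decreases to a limit $1/c\ge2/n$, and $1/(tf)$ has the same limit.
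\end{proof}

\section{Convergence of the generalized Ricci flow}\label{sec_conv}

\subsection{The equality case}\label{sec_rigid}
The growth rate of the volume form along \eqref{eqn_MF} is
\[
u(t):=t\,\frac{\dd}{\dd t}\log\sqrt{\det g_t}=-t\,\tr_{g_t}A.
\]

\begin{prop}\label{prop_rigid}
There is a finite set $\Lambda_n\subset\R$, depending only on $n$, such that the following hold for every solution with $f(t)=c/t$ on $I$.
\begin{enumerate}[{\rm(i)}]
\item $u'(t)=-\frac t2|\beta|^2$ for all $t\in I$.
\item If $\beta=0$ at $t=1$, then $u(1)\in\Lambda_n$, and $(g_1,H_1)$ is an expanding semi-algebraic soliton on the simply-connected Lie group with Lie algebra $\ggo$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn_concave}, $\Hess\phi\,(\nabla\phi,\nabla\phi)=0$ along the solution. Since $\Hess\phi\ge0$, this implies $\nabla_{\nabla\phi}\nabla\phi=0$ there. With respect to the parameter $s=\log t$, the solution has velocity
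\[
(\dot g,\dot b)=(-2tA,-t\beta)=-tf\,\nabla\phi=-c\,\nabla\phi.
\]
It is therefore a geodesic of $\mc M$.

(i) Vary this geodesic through the curves $(e^{\varepsilon\chi(s)}g,b)$, where $\chi$ has compact support. Their energy is a constant multiple of
\[
\int\big(|\dot g+\varepsilon\dot\chi g|_g^2+e^{-2\varepsilon\chi}|\dot b|_g^2\big)\,\dd s.
\]
It is critical at $\varepsilon=0$ for every $\chi$, so $\frac{\dd}{\dd s}\tr_g\dot g=-|\dot b|^2$. As $\tr_g\dot g=2u$, this says that $2tu'=-t^2|\beta|^2$.

(ii) Evaluate all tensors at $t=1$, and write $(g,H)=(g_1,H_1)$. Choose a $g$-orthonormal basis with $Ae_i=a_ie_i$. For $y\in\R^n$, let $g^y$ be the inner product for which the vectors $e^{y_i}e_i$ are orthonormal. Then
\begin{equation}\label{eqn_weights}
f(g^y,0)=\tfrac14\sum_{i,j,l}(\mu_{ij}^l)^2e^{2(y_i+y_j-y_l)}+\tfrac12\sum_i\kappa_{ii}\,e^{2y_i}+\tfrac1{12}\sum_{i,j,l}H_{ijl}^2\,e^{2(y_i+y_j+y_l)}=\sum_{w\in W}p_w\,e^{2\la w,y\ra},
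\end{equation}
where $p_w>0$ and $W$ is a subset of the finite set $\{-1,0,1,2,3\}^n$.

Our geodesic has initial velocity $(-2A,0)$, so by Proposition \ref{prop_convex} it is $s\mapsto(g^{sa},0)$, where $a=(a_1,\dots,a_n)$. Along it $f=ce^{-s}$, and comparison with \eqref{eqn_weights} gives
\begin{equation}\label{eqn_half}
\la w,a\ra=-\tfrac12\qquad\text{for all }w\in W.
\end{equation}
On the other hand, differentiating \eqref{eqn_weights} at $y=0$ and using \eqref{eqn_grad}, we get $a=-\sum_wp_ww\in\operatorname{span}W$. At most one vector in $\operatorname{span}W$ satisfies \eqref{eqn_half}, so $W$ determines $a$. This leaves finitely many possibilities for $u(1)=-\sum_ia_i$, and these form $\Lambda_n$.

Let $D:=A+\frac12\id$, with eigenvalues $d_i=a_i+\frac12$. By \eqref{eqn_half}, $d_i+d_j=d_l$ whenever $\mu_{ij}^l\neq0$, and $d_i+d_j+d_l=1$ whenever $H_{ijl}\ne0$. The first relation says that $D$ is a derivation. Let $X$ generate the automorphisms of the group with differentials $e^{s(D-\ad_U)}$. Then
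\[
\mc L_Xg=2g(D\cdot,\cdot)+\mc L_Ug=2A+g+\mc L_Ug,\qquad\mc L_XH=H+\mc L_UH,
\]
where the last equality is the second relation. Since $\beta=0$, we have $\Delta_gH=-\mc L_UH$, and \eqref{eqn_soliton} follows from \eqref{eqn_curv}.
\end{proof}

\begin{rmk}\label{rmk_example}
The condition $f=c/t$ does not by itself imply $\beta=0$. On $\R^4$ with its standard inner product, take $[e_1,e_2]=me_4$ and $H=h\,e^{123}$. Then $A=-\frac12\operatorname{diag}(m^2+h^2,m^2+h^2,h^2,-m^2)$ and $\beta=mh\,e^{34}$. Up to rescaling the basis vectors, \eqref{eqn_MF} preserves this family, and $(1/f)'\equiv6$. After a translation in time $f=1/(6t)$, but $u$ is strictly decreasing if $mh\ne0$.
\end{rmk}

\subsection{Blow-downs}
Now let $(g_t,H_t)_{t\in(0,\infty)}$ be a solution of \eqref{eqn_MF} on $\G$, with $\kappa\ge0$ and $(\mu,H_1)\ne(0,0)$, and let $c$ be as in Corollary \ref{cor_concave}.

The Lie algebra $\ggo$ is solvable. Otherwise a Levi factor would contain a copy of $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. A generator $X$ of a rotation subgroup in this copy acts on $\ggo$ with imaginary eigenvalues, not all zero, so that $\kappa(X,X)<0$. We may thus fix subspaces $0=\ggo_0\subset\dots\subset\ggo_n=\ggo$ with $\dim\ggo_i=i$ and $[\ggo_i,\ggo_i]\subset\ggo_{i-1}$.

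\begin{lem}\label{lem_blowdown}
Every sequence $t_k\to\infty$ has a subsequence for which there exist a simply-connected Lie group $\G_\infty$ with positive semi-definite Killing form, and a solution $(g_t^\infty,H_t^\infty)$ of \eqref{eqn_MF} on $\G_\infty$, defined for $t$ near $1$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $f^\infty(t)=c/t$, $\ u^\infty(t)=\lim_ku(t_kt)$ and $(u^\infty)'(1)=\lim_kt_ku'(t_k)$.
\item The convergence \eqref{eqn_CG} holds with $(g_\infty,H_\infty):=(g_1^\infty,H_1^\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(g_t^k,H_t^k):=\frac1{t_k}(g_{t_kt},H_{t_kt})$ solve \eqref{eqn_MF}, and they satisfy
\[
f^k(t)=t_kf(t_kt)\to c/t,\qquad u^k(t)=u(t_kt).
\]
For each $k$, identify $\ggo$ with $\R^n$ by a $g_1^k$-orthonormal basis whose first $i$ vectors span $\ggo_i$, for all $i$. Then $g_1^k$ is the standard inner product, and the Lie bracket becomes a bracket $\mu_k$ on $\R^n$. Since $\frac14|\mu_k|^2+\frac1{12}|H_1^k|^2\le f^k(1)$ is bounded, a subsequence of $(\mu_k,H_1^k)$ converges to some $(\mu_\infty,H_\infty)$. The Jacobi identity and the conditions $\dd H=0$, $\kappa\ge0$ and $[\R^i,\R^i]\subset\R^{i-1}$ pass to the limit.

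Let $\G_\infty$ be the simply-connected group of $\mu_\infty$, and let $(g_t^\infty,H_t^\infty)$ be the solution of \eqref{eqn_MF} for $\mu_\infty$ which at $t=1$ consists of the standard inner product and $H_\infty$. Solutions of an ODE depend continuously on parameters and initial values, so $(g_t^k,H_t^k)\to(g_t^\infty,H_t^\infty)$ in $C^1$ near $t=1$. This proves (i).

For $k\le\infty$, the condition $[\R^i,\R^i]\subset\R^{i-1}$ exhibits the simply-connected group of $\mu_k$ as an iterated semidirect product of the one-parameter groups generated by the standard basis $e_1,\dots,e_n$. Hence
\[
\Phi_k(x):=\exp(x_1e_1)\cdots\exp(x_ne_n)
\]
is a diffeomorphism from $\R^n$ onto this group, cf.~\cite[Theorem 3.18.11]{Var84}. It pulls back the left Maurer--Cartan form to
\[
\sum_{i=1}^n\big(e^{-x_n\ad_{\mu_k}e_n}\cdots e^{-x_{i+1}\ad_{\mu_k}e_{i+1}}\,e_i\big)\,\dd x_i,
\]
which is a smooth function of $(x,\mu_k)$. Consequently $\Phi_k^*(g_1^k,H_1^k)\to\Phi_\infty^*(g_\infty,H_\infty)$ smoothly on compact sets. The radial homotopy operator of the Poincar\'e lemma gives primitives of the closed forms $\Phi_k^*H_1^k-\Phi_\infty^*H_\infty$ that tend to zero in the same sense. Transporting them to $\G_\infty$ and setting $F_k:=\Phi_k\circ\Phi_\infty^{-1}$, we obtain (ii).
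\end{proof}

Since $c>0$, Proposition \ref{prop_rigid} applies to each of these limits.

\subsection{Proof of Theorem \ref{main}}
By \S\ref{sec_gauge} we may replace the given solution by a solution of \eqref{eqn_MF}, because at each time the two differ by an automorphism of $\G$. Non-flatness gives $(\mu,H_1)\ne(0,0)$.

\medskip
\noindent\textbf{Claim.} The function $u(t)$ converges as $t\to\infty$.
\medskip

It is bounded for large $t$, by \eqref{eqn_trace} and Corollary \ref{cor_concave}. If it does not converge, choose $r\notin\Lambda_n$ with $\liminf u<r<\limsup u$. Then $u$ crosses the level $r$ from below at arbitrarily large times, so there are $\tau_k\to\infty$ with $u(\tau_k)=r$ and $u'(\tau_k)\ge0$. The limit given by Lemma \ref{lem_blowdown} for this sequence has $u^\infty(1)=r$ and $(u^\infty)'(1)\ge0$. By Proposition \ref{prop_rigid}(i), it has $\beta=0$ at $t=1$. Proposition \ref{prop_rigid}(ii) then gives $r\in\Lambda_n$, a contradiction. This proves the claim.

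\medskip
Finally, let $t_k\to\infty$ be arbitrary, and pass to the subsequence and the limit provided by Lemma \ref{lem_blowdown}. By the claim, $u^\infty$ is constant. Proposition \ref{prop_rigid}(i) shows that $\beta=0$ on the limit, which by \eqref{eqn_curv} means $\dd^*_{g_\infty}H_\infty=\iota_{U_\infty}H_\infty$. By Proposition \ref{prop_rigid}(ii), $(g_\infty,H_\infty)$ is an expanding semi-algebraic soliton. It is non-flat, since \eqref{eqn_curv} and \eqref{eqn_trace} give
\[
\tr_{g_\infty}\big(\Ric_{g_\infty}-\tfrac14H_\infty^2\big)=\tr_{g_\infty}A-|U_\infty|^2\le-c<0.
\]
The convergence is Lemma \ref{lem_blowdown}(ii). \qed

\begin{rmk}
The proof shows that $|\beta|/f\to0$ as $t\to\infty$. This ratio is constant along an immortal solution that evolves by scaling and automorphisms, so such a solution has $\beta=0$. On unimodular groups its torsion is therefore harmonic, as in \cite[Corollary B]{FLS26}. Chen, Chen and Zhu \cite{CCZa,CCZb} have proved harmonicity of algebraic solitons under weaker assumptions.
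\end{rmk}

\end{document}
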